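\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Nonergodicity of the Patra-Bhattacharya Oscillator \\ at Every Coupling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nos\'e's thermostat and its descendants reproduce Gibbs' canonical averages if their trajectories are ergodic. In 2014 Hoover and Hoover tested three doubly-thermostated harmonic oscillators numerically. Two of them appeared to be ergodic. The third, Patra and Bhattacharya's, did not. Here we prove this last finding, for the unit-parameter equations and for every other common value of the two thermostat masses. No weak-coupling limit is taken. At high energy the motion alternates between short bursts and long quiet intervals, and its return map approaches an explicit map which is independent of the coupling. That map has an elliptic fixed point, and the transcendence of one of its coordinates shows that the twist is nonzero. Invariant tori therefore fill sets of positive Gibbs measure at arbitrarily high energies. On these tori both temperatures are exactly right while the fourth velocity moment is arbitrarily large. The ergodicity of the other two oscillators remains open.
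\end{abstract}

\maketitle

\section{Introduction}

In 1984 Nos\'e found deterministic motion equations consistent with the canonical ensemble\cite{nose}. Hoover recast them in terms of a single friction coefficient and observed that they fail to be ergodic for a harmonic oscillator\cite{hoover}. With Posch and Vesely he exhibited the tori responsible\cite{phv}.

Kusnezov, Bulgac, and Bauer then introduced additional control variables\cite{kbb}. Well-known models with two such variables are the Martyna-Klein-Tuckerman (MKT) chain\cite{mkt} and the Hoover-Holian (HH) two-moment thermostat\cite{hh}. A third, due to Patra and Bhattacharya\cite{pb}, controls the kinetic and configurational temperatures together:
$$
\{\ \dot q=p-\xi q\ ;\ \dot p=-q-\zeta p\ ;\ \dot\zeta=\alpha(p^2-1)\ ;\ \dot\xi=\alpha(q^2-1)\ \}\ .\quad[\ {\rm PB}\ ]
$$
The coupling $\alpha>0$ is the reciprocal of the common thermostat mass. The function
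$$
H=\tfrac12(q^2+p^2)+\tfrac1{2\alpha}(\zeta^2+\xi^2)
$$
satisfies $\dot H=-\zeta-\xi$, which is also the divergence of the flow. Thus solutions exist for all time and the Gaussian density proportional to $e^{-H}$ is stationary. We call this distribution the Gibbs measure.

Hoover and Hoover\cite{source} compared the three models with all parameters equal to unity. Their moments, projections, and Lyapunov exponents indicated ergodicity for MKT and HH and its absence for PB. They pointed out that proofs were lacking. Later simulations\cite{hsp} supported the same conclusions, and the review of Harish and Patra\cite{review} describes the PB tori. All this evidence is numerical.

Rigorous work has concentrated on a single thermostat. Legoll, Luskin, and Moeckel used Kolmogorov-Arnold-Moser (KAM) theory to prove that the Nos\'e-Hoover oscillator is not ergodic when the thermostat mass is large\cite{llm}. Butler extended this to other potentials and other single thermostats at weak coupling\cite{butler}. Fukuda, Moritsugu, and Fukunishi obtained nonergodicity from the symmetry of multidimensional oscillators\cite{fukuda}. We know of no earlier proof deciding any of the three cases in Ref.~\onlinecite{source}.

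The weak-coupling arguments meet two obstacles here. At $\alpha=1$ the equations contain no small parameter. Also, a two-dimensional torus does not divide a four-dimensional phase space, so that the tori themselves must be shown to have positive measure. We overcome both and obtain the following result, in which angular brackets denote time averages.

\medskip
\noindent{\bf Theorem.} {\it Fix any $\alpha>0$. For every sufficiently large $R_0$ the PB flow has a bounded invariant set of positive Gibbs measure which is a union of quasiperiodic two-dimensional tori. Every trajectory in this set has
$$
\langle q^2\rangle=\langle p^2\rangle=1\ ;\quad
\langle qp\rangle=1+o(1)\ ;\quad
\langle p^4\rangle=\frac{2R_0^2}{3\alpha}\,[\,1+o(1)\,]\ ,
$$
uniformly as $R_0\to\infty$. In particular the PB oscillator is not ergodic, and it has uncountably many ergodic components.}
\medskip

Our small parameter is the reciprocal of the amplitude. Applying KAM theory at large amplitude is a familiar idea from the forced Duffing equation\cite{dz}. The tools we quote are the normal form and the KAM theorem for reversible maps, and the Hermite-Lindemann theorem. In the following sections we derive the high-energy return map, find its elliptic point, establish the twist, and construct the tori.

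\section{Symmetries and an Exact Identity}

Introduce the variables
$$
u=\tfrac12(q+p)\ ;\quad v=\tfrac12(p-q)\ ;\quad s=\tfrac12(\xi+\zeta)\ ;\quad c=\tfrac12(\xi-\zeta)-1\ .
$$
The motion equations become
\begin{equation}\label{uv}
\dot u=-su+(2+c)v\ ;\quad \dot v=-sv+cu\ ;\quad \dot s=\alpha(u^2+v^2-1)\ ;\quad \dot c=-2\alpha uv\ .
\end{equation}
Each of the two reflections
$$
G_1(u,v,s,c)=(u,-v,-s,c)\ ;\quad G_2(u,v,s,c)=(-u,v,-s,c)
$$
reverses the direction of time. Their product $G_1G_2$ changes the signs of $q$ and $p$ and commutes with the flow.

Where $qp>0$ we also use $X=qp$ and $z=\ln(q/p)$, which obey
\begin{equation}\label{Xz}
\begin{aligned}
\dot X&=-2X(s+\sinh z)\ ; &\dot s&=\alpha(X\cosh z-1)\ ;\\
\dot z&=2(\cosh z-1)-2c\ ; &\dot c&=\alpha X\sinh z\ .
\end{aligned}
\end{equation}
Differentiation gives the identity on which the calculation rests:
\begin{equation}\label{J}
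J\equiv X\sinh z+\frac{2sc}{\alpha}-z\quad\Longrightarrow\quad \dot J=-2(X+1)(\cosh z-1)\ .
\end{equation}

This identity also shows where tori cannot be found. If a recurrent trajectory stays in the region $qp>0$ then $J$ is constant along it, forcing $z=c=0$. On that invariant surface the equations reduce to $\dot u=-su$ and $\dot s=\alpha(u^2-1)$, whose solutions with $u\ne0$ are periodic or stationary. So there are no quasiperiodic tori close to the equilibrium $(q,p,\zeta,\xi)=(1,1,-1,1)$. The trajectories we construct follow this surface much of the time, but leave the region $qp>0$ when their amplitude is tiny.

\section{Cross Sections}

Two functions will appear:
$$
f(U)=2U-\frac{U^2}{3}\ ;\quad
\Theta(U,\kappa)=\int_U^\infty\frac{dw}{w^2-\kappa}=\frac1k\,{\rm artanh}\,\frac kU\ ,\quad k=\sqrt\kappa<U\ .
$$
We need a solution of
\begin{equation}\label{star}
\kappa_*=f(U_*)\ ;\quad \Theta(U_*,\kappa_*)=\tfrac12\ .
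\end{equation}
The second equation says that $U_*=k\coth(k/2)$ with $k=\sqrt{\kappa_*}$. The difference $f(k\coth(k/2))-k^2$ tends to $8/3$ as $k\to0$. It is negative at $k=2$ because $f\le3$. Fix a root $k\in(0,2)$. Then
\begin{equation}\label{range}
2<U_*<2\coth 1<3\ .
\end{equation}

We use two parts of the hyperplane $s=0$. On the large-amplitude section $\Sigma_+$, where $q,p>0$, define coordinates $(U,\mu,R)$ by
\begin{equation}\label{plus}
X=\frac{R^2}{\alpha}\ ;\quad c=-\frac{\alpha U}{4}\ ;\quad z=\frac{\alpha^2\mu}{4R^3}\ .
\end{equation}
On the small-amplitude section $\Sigma_-$, where $-1<v<0$, define coordinates $(\eta,\kappa,\hat R)$ by
\begin{equation}\label{minus}
v=-e^{-\hat R^2/2\alpha}\ ;\quad u=\frac{4\hat R\,\eta\, v}{\alpha}\ ;\quad c=\frac{\alpha^2\kappa}{8\hat R^2}\ .
\end{equation}
For large $R$ and $\hat R$, with the other coordinates bounded, the flow is transverse to both sections. On $\Sigma_+$ the reflection $G_1$ just changes the sign of $\mu$. On $\Sigma_-$ the reflection $G_2$ just changes the sign of $\eta$.

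KAM theory requires estimates for complex initial conditions. We take them in the polydisk
$$
{\cal D}:\quad |U-U_*|<r_0\ ,\quad |\mu|<r_0\ ,\quad |R-R_0|<2\ ,
$$
with $r_0$ small and fixed and $R_0$ real and large. In Sections IV--VI the symbols $O$ and $o$ refer to $R_0\to\infty$ at fixed $\alpha$, and are uniform on $\cal D$. We abbreviate $L=\ln R_0$.

\section{Bursts}

Start on $\Sigma_+$ and set
$$
\epsilon=1/R\ ;\quad \tau=Rt\ ;\quad \rho=\alpha X/R^2\ ;\quad S=s/R\ ;\quad Z=Rz\ .
$$
We integrate over the real interval $0\le\tau\le\tau_1\equiv3L$. With primes denoting $\tau$ derivatives, Eqs.~(\ref{Xz}) read
\begin{equation}\label{burst}
\begin{aligned}
(\ln\rho)'&=-2S-2\epsilon\sinh\epsilon Z\ ; & S'&=\rho\cosh\epsilon Z-\alpha\epsilon^2\ ;\\
Z'&=-2c+2(\cosh\epsilon Z-1)\ ; & c'&=\rho\,\epsilon^{-1}\sinh\epsilon Z\ .
\end{aligned}
\end{equation}
Initially $\rho=1$, $S=0$, $Z=O(\epsilon^2)$, and $c=-\alpha U/4$. At $\epsilon=0$ the solution is
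$$
\rho=\sech^2\tau\ ;\quad S=\tanh\tau\ ;\quad Z=Z_\infty\tanh\tau\ ;\quad c=-\tfrac12Z_\infty\sech^2\tau\ ,
$$
where $Z_\infty=\alpha U/2$. Measure the deviations from it by
$$
n=|\ln(\rho\cosh^2\tau)|+|Z-Z_\infty\tanh\tau|\ ;\quad
m=|S-\tanh\tau|+|c+\tfrac12Z_\infty\sech^2\tau|\ .
$$
As long as $n\le1$, Eqs.~(\ref{burst}) give, almost everywhere,
$$
n'\le2m+C_0|\epsilon|^2\ ;\quad m'\le C_0\,n\sech^2\tau+C_0|\epsilon|^2\ .
$$
Here $C_0$ stands for constants independent of $R_0$. Let $\bar m(\tau)=|\epsilon|^2+\max_{[0,\tau]}m$. The first inequality gives $n\le C_0(1+\tau)\bar m$. The second then gives
$$
\bar m(\tau)\le C_0|\epsilon|^2(1+\tau)+C_0\int_0^\tau(1+\tilde\tau)\sech^2\tilde\tau\ \bar m(\tilde\tau)\,d\tilde\tau\ .
$$
The kernel is integrable on $[0,\infty)$, so that Gronwall's inequality yields
\begin{equation}\label{err}
m\le C_0|\epsilon|^2(1+\tau)\ ;\quad n\le C_0|\epsilon|^2(1+\tau)^2\ .
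\end{equation}
For large $R_0$ this keeps $n$ below unity, and the estimates hold on the whole interval.

Let the subscript 1 denote values at $\tau_1$. We have $u=\sqrt X\cosh(z/2)$, $v/u=-\tanh(z/2)$, and $\rho_1=O(R_0^{-6})$. Hence
\begin{equation}\label{exit}
s_1=R+O(L/R_0)\ ;\quad u_1=O(R_0^{-2})\ ;\quad \ln u_1=O(L)\ ;\quad
\frac{4R}{\alpha}\frac{v_1}{u_1}=-U+o(1)\ .
\end{equation}
Logarithms are continued from the real initial conditions.

We also need $c_1$ with an error $o(R_0^{-2})$, which is beyond the accuracy of (\ref{err}). The identity (\ref{J}) supplies it. In the scaled variables
$$
\alpha RJ=R^3\rho\sinh\epsilon Z+2R^2Sc-\alpha Z\ ,
$$
$$
(\alpha RJ)'=-2(R^2\rho+\alpha)(\cosh\epsilon Z-1)=-\rho Z^2+O(\epsilon^2)\ .
$$
The initial value of $\alpha RJ$ is $\alpha^2\mu/4+o(1)$. Its final value is $2R^2S_1c_1-\alpha Z_\infty+o(1)$. By (\ref{err}) its change is
$$
-Z_\infty^2\int_0^\infty\sech^2\tau\tanh^2\tau\,d\tau+o(1)=-\tfrac13Z_\infty^2+o(1)\ .
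$$
Since $S_1\to1$ and $Z_\infty=\alpha U/2$, these three expressions combine to give
\begin{equation}\label{cexit}
\frac{8R^2c_1}{\alpha^2}=\mu+f(U)+o(1)\ .
\end{equation}

\section{Quiet Intervals}

After the burst $s$ decreases to zero at a nearly constant rate. We use it as the independent variable, writing $s=(1-2\sigma)s_1$ with $0\le\sigma\le\frac12$. Put
$$
T=\frac{2s_1}{\alpha}\ ;\quad E=u_1e^{(s^2-s_1^2)/2\alpha}\ ;\quad h=\frac1{1-u^2-v^2}\ ,
$$
so that $dt/d\sigma=Th$ and $dE/d\sigma=-sTE$. Define $y$, $x$, and $\tilde\kappa$ by
$$
u=Ey\ ;\quad v=\frac{Ex}{2T}\ ;\quad c=\frac{\tilde\kappa}{2T^2}\ .
$$
Equations (\ref{uv}) become, exactly,
$$
\frac{dy}{d\sigma}=h(1+\tfrac12c)x-(h-1)sTy\ ;\quad
\frac{dx}{d\sigma}=h\tilde\kappa y-(h-1)sTx\ ;\quad
\frac{d\tilde\kappa}{d\sigma}=-2\alpha hT^2E^2xy\ .
$$
By (\ref{exit}) and (\ref{cexit}) the initial values are
$$
y=1\ ;\quad x=-U+o(1)\ ;\quad \tilde\kappa=k^2+o(1)\ ,\quad\text{where now}\quad k^2\equiv\mu+f(U)\ .
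$$

Because ${\rm Re}\,s_1^2>0$ we have $|E|\le|u_1|=O(R_0^{-2})$. While $(y,x,\tilde\kappa)$ remains bounded, $h-1=O(R_0^{-4})$, $sT=O(R_0^2)$, and $c=O(R_0^{-2})$. The three righthand sides thus differ from $(x,\tilde\kappa y,0)$ by $O(R_0^{-2})$. The limiting system has bounded solutions on this fixed interval. A second use of Gronwall's inequality therefore gives $\tilde\kappa=k^2+o(1)$ and
$$
y=\frac{\sinh k(\Theta-\sigma)}{\sinh k\Theta}+o(1)\ ;\quad
x=-\frac{k\cosh k(\Theta-\sigma)}{\sinh k\Theta}+o(1)\ ,\quad \Theta=\Theta(U,k^2)\ .
$$

For small $r_0$ the final value of $x$ is close to a negative constant. A real trajectory therefore arrives on $\Sigma_-$. There
$$
\ln(-v)=-\frac{s_1^2}{2\alpha}+\ln u_1+\ln\frac{-x}{2T}=-\frac{s_1^2}{2\alpha}+O(L)\ ,
$$
so that $\hat R=R+O(L/R_0)$. It follows from (\ref{minus}) that $\eta=y/x+o(1)$ and $\kappa=\tilde\kappa+o(1)$.

We have now found the passage map $\Pi$ from $\Sigma_+$ to $\Sigma_-$. Every step depends holomorphically on the initial conditions. Thus $\Pi$ is holomorphic on $\cal D$, is real for real arguments, and satisfies
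\begin{equation}\label{Pi}
\Pi(U,\mu,R)=\Big(-\frac1k\tanh k\big[\,\Theta(U,k^2)-\tfrac12\,\big]\ ,\ k^2\ ,\ R\ \Big)+o(1)\ .
\end{equation}
Notice that $\alpha$ has disappeared from the limit.

\section{The Return Map}

The limit in (\ref{Pi}) takes $(U_*,0,R)$ to $(0,\kappa_*,R)$. It is invertible nearby, because $(U,k^2)$ are coordinates and $\partial\Theta/\partial U\ne0$. By Cauchy's estimates and the inverse function theorem, $\Pi^{-1}$ exists on a fixed smaller domain and converges there to the inverse of the limit. Define
$$
P=G_1\,\Pi^{-1}G_2\,\Pi\ .
$$
Then $G_1PG_1=P^{-1}$.

To interpret $P$, take a real point $a\in\Sigma_+$ and let $b=\Pi^{-1}G_2\Pi a$. The flow carries $b$ to $G_2\Pi a$. By reversibility it carries $\Pi a$ to $G_2b=G_1G_2Pa$. So the trajectory through $a$ reaches $Pa$ with the signs of $q$ and $p$ reversed. It follows that $P^2$ is a true return map for the flow.

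On a fixed complex neighborhood of $(U_*,0)$, and for $|R-R_0|<3/2$, Eq.~(\ref{Pi}) gives
\begin{equation}\label{P}
P(U,\mu,R)=\big(\,M(U,\mu)\,,\,R\,\big)+o(1)\ .
\end{equation}
The limit map $M:(U,\mu)\mapsto(U_+,\mu_+)$ is determined by
\begin{equation}\label{M}
\kappa=f(U)+\mu=f(U_+)-\mu_+\ ;\quad \Theta(U,\kappa)+\Theta(U_+,\kappa)=1\ .
\end{equation}
It is analytic, is reversed by $\mu\to-\mu$, and fixes $(U_*,0)$.

Since $\partial\Theta/\partial\kappa>0$, the last equation can be solved for a symmetric function $\kappa=K(U,U_+)$. Three successive values of $U$ along an orbit of $M$ then satisfy
\begin{equation}\label{rec}
K(U_-,U)+K(U,U_+)=2f(U)\ .
\end{equation}

\section{Periodic Orbits}

To study the fixed point we need the Taylor series of $K$. With $\Delta=U^2-\kappa$, the function $\Theta$ satisfies
\begin{equation}\label{pde}
\Theta_U=-1/\Delta\ ;\quad U\Theta_U+2\kappa\Theta_\kappa=-\Theta\ .
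\end{equation}
The second relation expresses its homogeneity. In the formulas for coefficients in this section and the next, $U$ stands for $U_*$. At the fixed point
$$
\Theta=\tfrac12\ ;\quad \kappa=\tfrac13U(6-U)\ ;\quad \Delta=\tfrac23U(2U-3)\ .
$$
Equations (\ref{pde}) and their derivatives give
$$
\Theta_\kappa=\frac{3-U}{(6-U)\Delta}\ ;\quad \Theta_{UU}=\frac{2U}{\Delta^2}\ ;\quad
\Theta_{U\kappa}=-\frac1{\Delta^2}\ ;\quad
\Theta_{\kappa\kappa}=\frac1{2\kappa}\Big(\frac U{\Delta^2}-3\Theta_\kappa\Big)\ .
$$
Write
$$
K(U+a,U+b)=\kappa+A(a+b)+B(a^2+b^2)+Cab+D_1(a^3+b^3)+D_2\,ab(a+b)+\dots\ .
$$
Expanding the equation which defines $K$ through second order, we find
\begin{equation}\label{ABC}
\begin{aligned}
A&=\frac1{2\Delta\Theta_\kappa}=\frac{6-U}{2(3-U)}\ ;\\
C&=-2A\Delta\,(A\Theta_{U\kappa}+A^2\Theta_{\kappa\kappa})=\frac{3A(21-8U)}{8(3-U)^2(2U-3)}\ ;\\
B&=\frac C2-\frac{AU}\Delta=\frac C2-\frac{3A}{2(2U-3)}\ .
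\end{aligned}
\end{equation}
The higher derivatives of $\Theta$ follow from (\ref{pde}) using divisions by $\Delta$ and $\kappa$ only. Solving for $K$ adds divisions by $\Theta_\kappa$. Consequently $D_1$ and $D_2$, like $A$, $B$, and $C$, are given by rational functions of $U$ with rational coefficients. Their finite poles lie in the set $\{0,\frac32,3,6\}$.

Let $d_-,d,d_+$ be the deviations of three successive values from $U_*$. Equation (\ref{rec}) becomes
\begin{equation}\label{exp}
\begin{aligned}
0={}&A(d_++d_--\gamma d)+B(d_+^2+d_-^2+2d^2)+Cd(d_++d_-)+\tfrac23d^2\\
&+D_1(d_+^3+d_-^3+2d^3)+D_2\,[\,d^2(d_++d_-)+d(d_+^2+d_-^2)\,]+\dots\ ,
\end{aligned}
\end{equation}
where
\begin{equation}\label{gamma}
\gamma=\frac{2f'(U)}{A}-2=\frac{8(3-U)^2}{3(6-U)}-2\ .
\end{equation}

The linearization of $M$ is a product of two reflections and has unit determinant. By (\ref{exp}) its trace is $\gamma$. The function (\ref{gamma}) decreases on $[2,3]$, so that (\ref{range}) implies
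$$
-2<\gamma<-\tfrac43\ .
$$
The fixed point is {\it elliptic}, with multipliers $e^{\pm i\theta}$ and $\gamma=2\cos\theta$. The values $\gamma=\pm2,-1,0$ are excluded, so there is no resonance of order four or less.

The PB equations have corresponding periodic orbits. On $\mu=0$ the limiting value of $\eta$ in (\ref{Pi}) has $U$ derivative $(2-\gamma)/4\Delta\ne0$ at $U_*$. For each large $R$ there is therefore a value $U=U_*+o(1)$ for which $\eta=0$ exactly, and this gives a fixed point of $P$. Its initial condition is
$$
q=p=R/\sqrt\alpha\ ;\quad \xi=-\zeta=1-\tfrac14\alpha U_*+o(1)\ .
$$

\section{Twist}

In the absence of resonances through fourth order a reversible map has a Birkhoff normal form\cite{sevbook}. There is an analytic local coordinate $w=re^{i\phi}$ in which the reflection is $w\to\bar w$ and
\begin{equation}\label{bnf}
M(w)=w\,e^{i(\theta+\beta|w|^2)}+O(|w|^4)\ ,\quad \beta\ \text{real}\ .
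\end{equation}
We must show that $\beta\ne0$. This can be done without evaluating it.

The deviation $d$ is even under the reflection. After a real rescaling of $w$,
$$
d=r\cos\phi+r^2(d_0+d_2\cos2\phi)+r^3(d_1\cos\phi+d_3\cos3\phi)+O(r^4)\ .
$$
Through third order $d_\pm$ is obtained by replacing $\phi$ with $\phi\pm(\theta+\beta r^2)$. Substitute these series into (\ref{exp}). The terms of order $r^2$ give
$$
d_0=-\frac{2B+\frac12C\gamma+\frac13}{A(2-\gamma)}\ ;\quad
d_2=\frac{B\gamma^2+C\gamma+\frac23}{2A(2-\gamma)(1+\gamma)}\ .
$$
The coefficient of $r^3\cos\phi$, from which $d_1$ cancels, gives
\begin{equation}\label{twist}
\begin{aligned}
2A\beta\sin\theta={}&\big[\,(\gamma+2)\big(B+\tfrac12(\gamma-1)C\big)+\tfrac23\,\big]\,d_2\\
&+\big[\,(\gamma+2)(2B+C)+\tfrac43\,\big]\,d_0+\tfrac14(\gamma+2)\big[\,3D_1+(\gamma+1)D_2\,\big]\ .
\end{aligned}
\end{equation}
The righthand side is the value at $U_*$ of a rational function $\Psi(U)$ with rational coefficients. Two observations finish the argument.

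{\it First, $\Psi$ is not identically zero.} Regard $U$ as a free variable and consider a root of $\gamma(U)=-1$, that is, of
$$
8U^2-45U+54=0\ .
$$
The roots $(45\pm\sqrt{297})/16$ are real and irrational. At either root $A$ is finite and nonzero, and the second line of (\ref{twist}) is regular. The bracket in the first line and the numerator of $d_2$ both equal $B-C+\frac23$. Using $8(3-U)^2=3(6-U)$ in (\ref{ABC}), we obtain
$$
B-C+\frac23=-\frac{39-11U}{4(3-U)(2U-3)}+\frac23=-\frac{16U^2-105U+189}{12(3-U)(2U-3)}\ .
$$
The last numerator has discriminant $-1071$ and no real zero. The factor $1+\gamma$ in the denominator of $d_2$ therefore produces a pole of $\Psi$.

{\it Second, $U_*$ is transcendental.} If it were algebraic, then by (\ref{star}) both $k=\sqrt{f(U_*)}\ne0$ and
$$
e^k=\frac{U_*+k}{U_*-k}
$$
would be algebraic. The Hermite-Lindemann theorem\cite{baker} states that the exponential of a nonzero algebraic number is transcendental, so this is impossible.

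A nonzero rational function with rational coefficients cannot vanish at a transcendental point. Hence $\Psi(U_*)\ne0$, and $\beta\ne0$.

\section{Invariant Tori}

We use the KAM theorem for reversible maps in the case of one angle and two actions\cite{sevbook,sevchaos,bhs}.

\medskip
\noindent{\it Let $Y\subset\mathbb R^2$ be a closed disk, $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\cal U$ a complex neighborhood of $\mathbb T\times Y$. Let
$$
F_0(\phi,I_1,I_2)=(\phi+\omega_0+\beta I_1,\ I_1,\ I_2)\ ,\quad\beta\ne0\ .
$$
There is an $e_0>0$ with the following property. Suppose that $F$ is holomorphic on $\cal U$, is real for real arguments, is reversed by $\phi\to-\phi$, and satisfies $|F-F_0|<e_0$ on $\cal U$. Then $F$ has analytic invariant circles in $\mathbb T\times Y$, on which it is conjugate to Diophantine rotations, and their union has positive Lebesgue measure.}
\medskip

No Hamiltonian structure is required. To apply the theorem put $w=\delta\sqrt{I_1}\,e^{i\phi}$, with $\delta$ small. Consider the complex domain in which $|{\rm Im}\,\phi|<1+|\beta|$ and $I_1$ is within $1/2$ of the interval $[1,2]$. There (\ref{bnf}) takes the form
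$$
\phi\to\phi+\theta+\beta\delta^2I_1+O(\delta^3)\ ;\quad I_1\to I_1+O(\delta^3)\ .
$$
Let $N$ be an even integer nearest to $\delta^{-2}$. Start with $|{\rm Im}\,\phi|\le1/2$ and $I_1$ within $1/4$ of $[1,2]$. During $N$ iterations $I_1$ changes by $O(\delta)$ and ${\rm Im}\,\phi$ by at most $|\beta|/4+O(\delta)$. The iterates thus remain in the larger domain, and
$$
M^N(\phi,I_1)=(\phi+N\theta+\beta I_1,\ I_1)+O(\delta)\ .
$$

Choose a sequence $\delta\to0$ along which $N\theta$ converges modulo $2\pi$ to some $\omega_0$. Set $I_2=R-R_0$. Let $Y$ be the disk of radius $1/2$ centered at $(3/2,0)$. Let $\cal U$ be the interior of the smaller domain above, multiplied by the disk $|I_2|<1$. These choices determine $e_0$.

Now {\it fix} a $\delta$ from the sequence, so small that $M^N$, extended by the identity in $I_2$, is within $e_0/2$ of $F_0$ on $\cal U$. This fixes $N$. By (\ref{P}), for all sufficiently large $R_0$ the map $P^N$ is defined on $\cal U$ and is within $e_0$ of $F_0$. It is exactly reversed by $G_1$, which in these coordinates is $\phi\to-\phi$. The theorem gives invariant circles of $P^N$ filling a set of positive measure in $\Sigma_+$.

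Because $N$ is even, $P^N$ is a return map of the PB flow. Each circle sweeps out an invariant torus. The motion on it is quasiperiodic, since the rotation is Diophantine and the return time is analytic. The flow is transverse to $\Sigma_+$, so the union of the tori has positive four-dimensional volume and hence positive Gibbs measure.

The estimates of Sections IV and V show that this union is bounded. Its complement therefore has positive Gibbs measure too, and the flow is not ergodic. Each torus has measure zero and lies in a separate ergodic component, so there are uncountably many components.

\section{Time Averages of the Moments}

On every bounded trajectory the averages of $\dot\zeta$ and $\dot\xi$ vanish. This gives $\langle p^2\rangle=\langle q^2\rangle=1$.

A trajectory on one of our tori consists of passages from $\Sigma_+$ to $\Sigma_-$ and their mirror images. Each passage lasts for a time $(R_0/\alpha)[1+o(1)]$. During the burst $q^2$, $p^2$, and $qp$ all equal
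$$
(R_0^2/\alpha)\sech^2\tau\,[\,1+o(1)\,]\ ,
$$
while in the quiet interval they are $O(R_0^{-4})$. Over one passage, therefore,
$$
\int qp\,dt=\frac{R_0}\alpha[\,1+o(1)\,]\ ;\quad
\int p^4dt=\frac{2R_0^3}{3\alpha^2}[\,1+o(1)\,]\ ,
$$
and the integral of $q^4$ has the same form as that of $p^4$. The reflections preserve $qp$ and exchange $q^4$ with $p^4$. Dividing by the passage time gives the averages stated in the Theorem, and completes its proof. \hfill$\square$

\medskip
The canonical values are $\langle qp\rangle=0$ and $\langle p^4\rangle=3$. The flow also has the symmetry $(q,p,\zeta,\xi)\to(p,-q,\xi,\zeta)$. It maps our tori to a second family, of equal measure, on which $\langle qp\rangle$ is close to $-1$.

\section{Conclusions}

The Patra-Bhattacharya oscillator is not ergodic at the unit parameters studied by Hoover and Hoover, and no common value of the two thermostat masses makes it so. The failure extends to arbitrarily high energy. For any prescribed bound, a set of initial conditions of positive probability gives a fourth moment above that bound, even though both controlled temperatures are exact.

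The proof gives no numerical threshold for $R_0$ and no useful lower bound for the measure of the tori. They lie far out in the tail of the Gaussian, and we have not shown that they connect with the low-energy tori seen in simulations.

We have also not decided the MKT question posed for the 2014 Snook Prize, nor its HH counterpart. Our argument relies on time reversals which exchange $q$ with $\pm p$ and leave two-dimensional planes fixed. These produce continuous families of symmetric periodic orbits and rule out a drift along them. The known reversals of the MKT and HH equations, and of the PB equations with unequal masses, leave only lines fixed. Those cases will need a different idea.

\begin{thebibliography}{99}

\bibitem{nose} S. Nos\'e, ``A Unified Formulation of the Constant Temperature Molecular Dynamics Methods'', Journal of Chemical Physics {\bf 81}, 511--519 (1984).

\bibitem{hoover} W. G. Hoover, ``Canonical Dynamics: Equilibrium Phase-Space Distributions'', Physical Review A {\bf 31}, 1695--1697 (1985).

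\bibitem{phv} H. A. Posch, W. G. Hoover, and F. J. Vesely, ``Canonical Dynamics of the Nos\'e Oscillator: Stability, Order, and Chaos'', Physical Review A {\bf 33}, 4253--4265 (1986).

\bibitem{kbb} D. Kusnezov, A. Bulgac, and W. Bauer, ``Canonical Ensembles from Chaos'', Annals of Physics {\bf 204}, 155--185 (1990).

\bibitem{mkt} G. J. Martyna, M. L. Klein, and M. Tuckerman, ``Nos\'e-Hoover Chains: The Canonical Ensemble via Continuous Dynamics'', Journal of Chemical Physics {\bf 97}, 2635--2643 (1992).

\bibitem{hh} W. G. Hoover and B. L. Holian, ``Kinetic Moments Method for the Canonical Ensemble Distribution'', Physics Letters A {\bf 211}, 253--257 (1996).

\bibitem{pb} P. K. Patra and B. Bhattacharya, ``A Deterministic Thermostat for Controlling Temperature Using All Degrees of Freedom'', Journal of Chemical Physics {\bf 140}, 064106 (2014).

\bibitem{source} W. G. Hoover and C. G. Hoover, ``Ergodicity of a Time-Reversibly Thermostated Harmonic Oscillator and the 2014 Ian Snook Prize'', arXiv:1408.0256.

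\bibitem{hsp} W. G. Hoover, J. C. Sprott, and P. K. Patra, ``Deterministic Time-Reversible Thermostats: Chaos, Ergodicity, and the Zeroth Law of Thermodynamics'', arXiv:1501.03875.

\bibitem{review} M. Sri Harish and P. K. Patra, ``Temperature and Its Control in Molecular Dynamics Simulations'', arXiv:2006.02327.

\bibitem{llm} F. Legoll, M. Luskin, and R. Moeckel, ``Non-Ergodicity of the Nos\'e-Hoover Thermostatted Harmonic Oscillator'', Archive for Rational Mechanics and Analysis {\bf 184}, 449--463 (2007).

\bibitem{butler} L. T. Butler, ``Invariant Tori for a Class of Singly Thermostated Hamiltonians'', arXiv:1806.10198; ``Invariant Tori for Multi-Dimensional Integrable Hamiltonians Coupled to a Single Thermostat'', arXiv:2107.06830.

\bibitem{fukuda} I. Fukuda, K. Moritsugu, and Y. Fukunishi, ``On Ergodicity for Multidimensional Harmonic Oscillator Systems with Nos\'e-Hoover-Type Thermostat'', Regular and Chaotic Dynamics {\bf 26}, 183--204 (2021).

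\bibitem{dz} R. Dieckerhoff and E. Zehnder, ``Boundedness of Solutions via the Twist-Theorem'', Annali della Scuola Normale Superiore di Pisa {\bf 14}, 79--95 (1987).

\bibitem{sevbook} M. B. Sevryuk, {\it Reversible Systems}, Lecture Notes in Mathematics {\bf 1211} (Springer, Berlin, 1986).

\bibitem{baker} A. Baker, {\it Transcendental Number Theory} (Cambridge University Press, 1975), Chapter 1.

\bibitem{sevchaos} M. B. Sevryuk, ``The Iteration-Approximation Decoupling in the Reversible KAM Theory'', Chaos {\bf 5}, 552--565 (1995).

\bibitem{bhs} H. W. Broer, G. B. Huitema, and M. B. Sevryuk, {\it Quasi-Periodic Motions in Families of Dynamical Systems}, Lecture Notes in Mathematics {\bf 1645} (Springer, Berlin, 1996).

\end{thebibliography}

\end{document}
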